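\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}[1]{\par\medskip\noindent{\bf\boldmath #1.}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\can}{\mathfrak{v}}

\title{Centralisers and the topological complexity of groups}
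\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topological complexity of every finitely presented group of cohomological dimension $2$. This solves, in that dimension, Farber's problem of describing the topological complexity of a group algebraically. The value is $4$ unless, up to a free factor that is a free group, the group has non-trivial centre and prime-power roots of central elements are unique up to conjugacy.

We also list all groups of topological complexity $2$, and we prove the conjecture of Bianchi and Recio-Mitter that the braid group on $n$ strands has topological complexity $2n-3$.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{topological complexity} $\TC(X)$ of a path-connected space $X$, defined by Farber \cite{Far03}, is the least $k$ such that $X\times X$ is covered by $k+1$ open sets, over each of which one can choose continuously a path from the first coordinate to the second. It is a homotopy invariant, so $\TC(G):=\TC(K(G,1))$ depends only on the group $G$. The closely related Lusternik--Schnirelmann category of $K(G,1)$ equals the cohomological dimension $\cd G$, by theorems of Eilenberg--Ganea, Stallings and Swan. Farber asked for a counterpart of this \cite{Far06}.

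\begin{question}\label{q:Farber}
How is $\TC(G)$ determined by the algebraic structure of $G$?
\end{question}

A case of particular interest is the braid group $\Br_n$, whose classifying space is the configuration space of $n$ indistinguishable points in the plane. Bianchi and Recio-Mitter conjectured a positive answer to the following question \cite{BRM}.

\begin{question}\label{q:braid}
Is $\TC(\Br_n)=2n-3$ for all $n\geqslant2$?
\end{question}

One always has $\cd G\leqslant\TC(G)\leqslant2\cd G$. The lower bound is attained by abelian groups and the upper bound by non-abelian free groups, which answers Question \ref{q:Farber} in dimension $1$. Beyond this, $\TC$ has been computed one family at a time, for instance for right-angled Artin groups \cite{CP}, torsion-free hyperbolic groups \cite{FM,Dra} and many toral relatively hyperbolic groups \cite{Li}. Even the Klein bottle group remained open until Cohen and Vandembroucq showed that its topological complexity is $4$ \cite{CV}.

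\p{Groups of cohomological dimension $2$}
We answer Question \ref{q:Farber} for finitely presented groups of dimension $2$. The answer involves the following condition.

\begin{definition}
A group is \emph{root-rigid} if two elements $a,b$ are conjugate whenever there is a prime power $q$ such that $a^q=b^q$ and this element is central.
\end{definition}

\begin{thmletter}[Theorem \ref{thm:main}]\label{A}
Let $G$ be a finitely presented group of cohomological dimension $2$.
\begin{enumerate}
\item If $G\cong\Z^2$ then $\TC(G)=2$.
\item If $G\not\cong\Z^2$ and $G=H*F$, where $H$ is root-rigid with non-trivial centre and $F$ is a possibly trivial free group, then $\TC(G)=3$.
\item In all other cases $\TC(G)=4$.
\end{enumerate}
\end{thmletter}

This gives the topological complexity of every finite aspherical $2$-complex, and so of every torsion-free one-relator group. Two classical families illustrate it.

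\begin{corolletter}[Corollary \ref{cor:examples}]\label{B}
The Baumslag--Solitar group $\BS(m,n)$ has topological complexity $2$ if $m=n=\pm1$, $3$ if $m=n\neq\pm1$, and $4$ if $m\neq n$. The group of a non-trivial knot has topological complexity $3$ if the knot is a torus knot, and $4$ otherwise.
\end{corolletter}

\p{Groups of topological complexity $2$}
The only group with $\TC=1$ is $\Z$; see \cite{GLO13}. We determine the next level, with no finiteness assumption.

\begin{thmletter}[Theorem \ref{thm:two}]\label{C}
A group has topological complexity $2$ if and only if it is a non-abelian free group, $\Z^2$, or a non-cyclic subgroup of $\Q$.
\end{thmletter}

\p{Braid groups}
For pure braid groups the value $2n-3$ is due to Farber and Yuzvinsky \cite{FY}. For the full braid groups, \cite{BRM} and \cite{Bia} together give $2n-3\leqslant\TC(\Br_n)\leqslant2n-2$, and the case $n=3$ is settled in \cite{BRM}. The upper bound behind Theorem \ref{A} holds in every dimension, and it closes this gap.

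\begin{thmletter}[Theorem \ref{thm:braid}]\label{D}
For all $n\geqslant2$ we have $\TC(\Br_n)=2n-3$.
\end{thmletter}

\p{Centralisers}
Our starting point is an idea from the work of Gardam, Kielak and Logan on algebraically hyperbolic groups \cite{GKL}. They divide a centraliser by a central cyclic subgroup, so that roots become torsion, and control the quotient using a theorem of Bieri. In cohomological dimension $2$ this shows that a group either contains $\Z^2$ or has locally cyclic centralisers.

We follow this dichotomy. When centralisers are locally cyclic, $\TC$ is maximal by a variant of the arguments of Farber--Mescher and Dranishnikov for hyperbolic groups \cite{FM,Dra}. When a one-ended group contains $\Z^2$ and $\TC$ is not maximal, we study how its $\Z^2$ subgroups intersect and produce a non-trivial centre. The torsion in the quotient by the centre then decides between $3$ and $4$. Dividing by the centre to bound $\TC$ from above goes back to Grant \cite{Gra}; his bound $\TC(G)\leqslant\cd((G\times G)/Z(G))$ is infinite when this torsion is present. The theorem of Cohen and Vandembroucq is an input to our proof and is not reproved.

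\p{Outline of the paper}
Section \ref{sec:canonical} sets up the cohomological tools. Section \ref{sec:CT} treats groups without $\Z^2$ subgroups. In Section \ref{sec:generation} we show that groups of small topological complexity are generated by certain centralisers, and prove Theorem \ref{C}. Section \ref{sec:planes} treats groups containing $\Z^2$. Section \ref{sec:centre} deals with groups with centre and contains the proof of Theorem \ref{D}. Theorem \ref{A} and Corollary \ref{B} are proved in Section \ref{sec:classification}.


\section{The canonical class}\label{sec:canonical}
This section reduces our problems to the vanishing of powers of a single cohomology class. The material is known in other forms \cite{CF,FM,FGLO,BCE}.

Let $\Pi$ be a group and $S$ a non-empty $\Pi$-set. Write $v_S\in H^1(\Pi;I_S)$ for the class of the augmentation sequence
\[0\to I_S\to\Z S\to\Z\to0.\]
It vanishes if and only if $\Z S$ has an invariant element of augmentation $1$. In particular, it restricts to zero on every subgroup with a fixed point in $S$. Its powers $v_S^k$ lie in $H^k(\Pi;I_S^{\otimes k})$. A $\Pi$-map $S\to S'$ sends $v_S$ to $v_{S'}$, so if there is such a map then
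\begin{equation}\label{eq:compare}
v_{S'}^k\neq0\quad\Longrightarrow\quad v_S^k\neq0.
\end{equation}
Such a map exists as soon as the stabiliser of each point of $S$ fixes a point of $S'$.

We always let $G\times G$ act on $G$ by $(g,h)\cdot x=gxh^{-1}$. The resulting class $\can=\can_G\in H^1(G\times G;I_G)$ is the \emph{canonical class}. The pair $(g,h)$ fixes $x$ if and only if $g=xhx^{-1}$. Thus the fixed set of a non-trivial pair $(g,h)$ is either empty or a left coset of $C_G(h)$ with $h\neq1$.

\begin{theorem}[Costa--Farber \cite{CF}]\label{thm:CF}
If $\can_G^k\neq0$ then $\TC(G)\geqslant k$. If $G$ has a finite classifying space of dimension $n\geqslant2$, then $\TC(G)=2n$ if and only if $\can_G^{2n}\neq0$.
\end{theorem}

The first assertion is the usual zero-divisor bound, and holds for every group.

Let $ES$ be the contractible simplicial set whose set of $k$-simplices is $S^{k+1}$. We write $H^*_\Pi$ and $H_*^\Pi$ for Borel equivariant cohomology and homology. Every equivariant $k$-cocycle on $ES$ with values in a module $M$ represents a class in $H^k_\Pi(ES;M)=H^k(\Pi;M)$.

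\begin{lemma}\label{lem:detect}
Each of the following conditions implies that $v_S^k\neq0$.
\begin{enumerate}
\item Some equivariant cocycle on $ES$ represents a non-zero class in $H^k(\Pi;M)$.
\item There is an invariant subcomplex $\Sigma\subseteq ES$, containing every simplex with non-trivial stabiliser, such that $H^k(\Pi;M)\to H^k_\Pi(\Sigma;M)$ is not injective for some $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $\Z S\otimes I_S^{\otimes j}$ form a subcomplex of the chain complex of $ES$. It is the resolution of $\Z$ obtained by splicing the exact sequences
\[0\to I_S^{\otimes(j+1)}\to\Z S\otimes I_S^{\otimes j}\to I_S^{\otimes j}\to0,\]
and the cocycle $\Z S\otimes I_S^{\otimes k}\to I_S^{\otimes k}$ represents $\pm v_S^k$. Every $k$-cocycle on this subcomplex factors through that one. Hence the class in (1) is the image of $v_S^k$ under a homomorphism $I_S^{\otimes k}\to M$.

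In (2), a class in the kernel comes from $H^k_\Pi(ES,\Sigma;M)$. The relative chain complex consists of free modules, so the class is represented by an equivariant cocycle, and (1) applies.
\end{proof}

Taking $\Pi=A\times B$, $S=G$ and $\Sigma=\emptyset$ recovers a bound of Grant, Lupton and Oprea \cite{GLO15}.

\begin{corollary}\label{cor:GLO}
Let $A,B\leqslant G$ be such that every conjugate of $A$ meets $B$ trivially. If $\cd(A\times B)=k<\infty$, then $\can_G^k\neq0$.
\end{corollary}


\section{Groups without \texorpdfstring{$\Z^2$}{Z2} subgroups}\label{sec:CT}
We first collect what we need about cohomological dimension $2$. The abelian groups of this dimension are $\Z^2$ and the non-cyclic subgroups of $\Q$. We often use that a torsion-free virtually cyclic group is cyclic.

\begin{theorem}\label{thm:BK}
Let $G$ be a group with $\cd G\leqslant2$.
\begin{enumerate}
\item If $G$ is non-abelian then its centre is cyclic \cite[Theorem 8.8]{Bie}.
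\item If $G$ is finitely generated and $Z$ is an infinite cyclic normal subgroup, then $G/Z$ is virtually free \cite[Corollary 8.7]{Bie}.
\item If $G$ is finitely generated and commensurates an infinite cyclic subgroup, then $G$ acts cocompactly on a tree with infinite cyclic vertex and edge stabilisers \cite[Theorem C]{Kro}.
\end{enumerate}
\end{theorem}

All actions on trees are taken without inversions. The next lemma is the argument of \cite[Section 2]{GKL}.

\begin{lemma}[Gardam--Kielak--Logan]\label{lem:GKL}
Let $G$ be a group with $\cd G\leqslant2$.
\begin{enumerate}
\item If a finitely generated subgroup $K$ has a cyclic central subgroup $Z$ such that $K/Z$ is torsion, then $K$ is cyclic.
\item If $G$ does not contain $\Z^2$, then the centraliser of every non-trivial element is locally cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume that $Z$ is infinite. Then $K/Z$ is torsion and virtually free, hence finite, and so $K$ is cyclic. For (2), apply (1) to the finitely generated subgroups of $C_G(z)$ that contain $Z=\langle z\rangle$.
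\end{proof}

\begin{proposition}\label{prop:CT}
Let $G$ be a group of finite homological dimension $n\geqslant2$ in which the centraliser of every non-trivial element is locally cyclic. Then $\can_G^{2n}\neq0$.
\end{proposition}

\begin{proof}
Put $\Pi=G\times G$. The functor $H_n(G;-)$ is non-zero, left exact and commutes with direct limits. It is therefore non-zero on some $kG$-module $N_0$, where $k$ is $\Q$ or a field of prime order. For $N=N_0\otimes_kN_0$ the K\"unneth formula gives $H_{2n}(\Pi;N)\neq0$.

Let $\mathcal C$ be the set of left cosets of centralisers of non-trivial elements, and let $\Sigma=\bigcup_{c\in\mathcal C}Ec\subseteq EG$. This subcomplex is invariant and contains all simplices with non-trivial stabiliser. As the centralisers are abelian, distinct members of $\mathcal C$ share at most one point. Hence there is an exact sequence of chain complexes
\[0\to\bigoplus_{x\in c\in\mathcal C}C_*(E\{x\})\to\bigoplus_{x\in G}C_*(E\{x\})\oplus\bigoplus_{c\in\mathcal C}C_*(Ec)\to C_*(\Sigma)\to0.\]
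The stabiliser of a point $x$, or of a pair $x\in c$, embeds in $G$, so has homological dimension at most $n<2n-1$. The stabiliser of $c$ maps to the second factor of $\Pi$ with locally cyclic kernel, so has homological dimension at most $n+1<2n$. By Shapiro's lemma and the long exact sequence, $H^\Pi_{2n}(\Sigma;N)=0$.

For $M=\Hom_k(N,k)$ we conclude that $H^{2n}(\Pi;M)\neq0$ and $H^{2n}_\Pi(\Sigma;M)=0$. Now apply Lemma \ref{lem:detect}.
\end{proof}


\section{Generation by centralisers}\label{sec:generation}
In this section we restrict the canonical class to $G\times B$, where $B$ is free abelian. Note that if $B\cong\Z^r$ and $\beta$ generates $H^r(B;\Z)$, then $u\mapsto u\times\beta$ embeds $H^j(G;M)$ in $H^{j+r}(G\times B;M)$.

\begin{proposition}\label{prop:generate}
Let $G$ be torsion-free, non-cyclic and freely indecomposable, and let $B\cong\Z^r$ be a subgroup with $r\geqslant1$. If $\can_G^{r+2}=0$, then $G$ is generated by the centralisers of the non-trivial elements of $B$.
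\end{proposition}

\begin{proof}
Let $H\geqslant B$ be the subgroup generated by these centralisers, and suppose that $H\neq G$. The class $v_{G/H}$ is then non-zero, and it restricts to zero on $H$. Choose an exact sequence $0\to M\to F\to I_{G/H}\to0$ with $F$ a free $\Z G$-module. We have $H^1(G;F)=0$ by Stallings' theorem, in the form that requires no finite generation \cite[Theorem IV.6.10]{DD}. So the connecting homomorphism sends $v_{G/H}$ to a non-zero class $u\in H^2(G;M)$ that restricts to zero on $H$.

Let $\Pi=G\times B$ act on $EG$. Every simplex with non-trivial stabiliser lies in the invariant subcomplex $\Sigma=\bigsqcup_{xH\in G/H}E(xH)$, and $H^*_\Pi(\Sigma;M)=H^*(H\times B;M)$. The non-zero class $u\times\beta$ restricts to zero there. By Lemma \ref{lem:detect}, the restriction of $\can_G^{r+2}$ to $\Pi$ is non-zero, a contradiction.
\end{proof}

\begin{theorem}[Theorem \ref{C}]\label{thm:two}
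A group has topological complexity $2$ if and only if it is a non-abelian free group, $\Z^2$, or a non-cyclic subgroup of $\Q$.
\end{theorem}

\begin{proof}
The listed groups have topological complexity $2$, as recalled in the introduction. Conversely, let $\TC(G)=2$, so that $\cd G\leqslant2$ and $\can_G^3=0$. If $\cd G\leqslant1$ then $G$ is free, and it is not cyclic. Assume then that $\cd G=2$.

If $G$ were a non-trivial free product, one factor $A$ would have dimension $2$. Corollary \ref{cor:GLO}, applied to $A$ and an infinite cyclic subgroup of the other factor, would give $\can_G^3\neq0$. So $G$ is freely indecomposable, and Proposition \ref{prop:generate} shows that $G$ is the directed union $\bigcup_{m\geqslant1}C_G(b^m)$ for every $b\neq1$.

It follows that in a finitely generated subgroup $K$, every element has a positive power that is central in $K$. If $K$ were non-abelian then its centre would be cyclic, contradicting Lemma \ref{lem:GKL}(1). Hence $G$ is abelian of cohomological dimension $2$.
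\end{proof}


\section{Groups with \texorpdfstring{$\Z^2$}{Z2} subgroups}\label{sec:planes}
Throughout this section $G$ has cohomological dimension $2$ and contains $\Z^2$. The aim is Theorem \ref{thm:centre}, which produces a centre when $\can_G^4=0$.

\subsection{Planes and slopes}
By Theorem \ref{thm:BK}(1), the centraliser of a subgroup isomorphic to $\Z^2$ is abelian, and so is itself isomorphic to $\Z^2$. We call these centralisers \emph{planes}. Every $\Z^2$ subgroup lies in a unique plane, and distinct planes have cyclic intersection. A subgroup containing two distinct planes is not virtually abelian.

A \emph{slope} is a commensurability class of infinite cyclic subgroups. A slope \emph{lies in} a plane $P$ if one of its members is contained in $P$, and it is \emph{shared} if it lies in at least two planes. Distinct planes have at most one slope in common. The group $G$ acts on planes and on slopes by conjugation.

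In a tree given by Theorem \ref{thm:BK}(3), all non-trivial elliptic elements have the same slope, and the stabiliser of a line is virtually abelian of rank at most $2$. If the commensurated subgroup is generated by a hyperbolic element, then its axis is invariant. So this subgroup is elliptic unless the acting group is virtually $\Z^2$.

\begin{lemma}\label{lem:planes}
Let $P$ be a plane and $L$ a slope.
\begin{enumerate}
\item $P$ has finite index in its normaliser.
\item If a finite-index subgroup of $P$ fixes $L$, then $L$ lies in $P$.
\item If $L$ is shared and its stabiliser $J$ is finitely generated, then the planes in which $L$ lies form infinitely many $J$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $N_G(P)/P$ embeds in $\operatorname{GL}_2(\Z)$. It is torsion, because $\Z^2\rtimes\Z$ has dimension $3$, and so it is finite.

(2) Let $P'$ be the finite-index subgroup and let $\langle x\rangle\in L$. Apply Theorem \ref{thm:BK}(3) to $\langle P',x\rangle$. If this group is virtually $\Z^2$, then $P'$ has finite index in it. Otherwise $x$ is elliptic, and $P'$ contains a non-trivial elliptic element because it is not free. In both cases $P'$ contains a non-trivial power of $x$.

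(3) The group $J$ contains every plane in which $L$ lies, so it is not virtually abelian. It acts on a tree as in Theorem \ref{thm:BK}(3), with $L$ the slope of the elliptic elements. Each such plane $Q$ acts cocompactly by translations on a line $X_Q$, and $X_Q$ determines $Q$.

Suppose that there are finitely many orbits. For a vertex $o$, the planes $Q$ with $o\in X_Q$ then form finitely many orbits under the stabiliser $J_o$. Each of these orbits is finite, as $Q\cap J_o$ has finite index in $J_o$. So only finitely many lines $X_Q$ pass through each vertex.

Now take two distinct planes in which $L$ lies, and an element $w\neq1$ of their intersection. The group $C_G(w)/\langle w\rangle$ acts with finite stabilisers on the fixed tree of $w$, and it contains hyperbolic elements with distinct axes. By ping-pong, $C_G(w)$ contains a free group of rank $2$ acting freely. Each non-trivial element $f$ of this free group gives a plane $Q\geqslant\langle w,f\rangle$, with $X_Q$ the axis of $f$. Infinitely many of these axes pass through one vertex, a contradiction.
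\end{proof}

\subsection{Finding a centre}
The \emph{incidence graph} is the bipartite graph that joins each plane to the slopes lying in it.

\begin{proposition}\label{prop:leaf}
Suppose that $G$ is finitely generated and one-ended, and that $\can_G^4=0$. Then some plane has at most one shared slope.
\end{proposition}

\begin{proof}
Suppose that every plane has at least two shared slopes. Fix a plane $B$ and let $Y$ be its component in the incidence graph. The centraliser of each non-trivial element of $B$ fixes a vertex of $Y$, so $Y$ is $G$-invariant by Proposition \ref{prop:generate}. Let $\omega\in H^2(G;H_1(Y))$ be the class of the exact sequence
\[0\to H_1(Y)\to C_1(Y)\xrightarrow{\ \partial\ }C_0(Y)\to\Z\to0.\]

\smallskip
\emph{Step 1: $\omega=0$.} Let $\Pi=G\times B$ act on $Y$ through its first factor, and let $\Sigma\subseteq EG$ consist of the simplices with non-trivial stabiliser in $\Pi$. The map $\phi_0(x)=xBx^{-1}$ from $G$ to the vertices of $Y$ is $\Pi$-equivariant. If $(x_0,\dots,x_k)\in\Sigma$, then $x_ibx_i^{-1}$ is independent of $i$ for some non-trivial $b\in B$, so the planes $\phi_0(x_i)$ have a common slope.

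For $(x_0,x_1)\in\Sigma$ let $\phi_1(x_0,x_1)\in C_1(Y)$ be the unique embedded path of length $0$ or $2$ from $\phi_0(x_0)$ to $\phi_0(x_1)$. The other pairs are permuted freely, so $\phi_1$ extends equivariantly to all pairs, with $\partial\phi_1=\phi_0\partial$. The equivariant $2$-cocycle $\phi_1\partial$ takes values in $H_1(Y)$ and represents the pullback of $\omega$ to $\Pi$. It vanishes on $\Sigma$, because the star of a slope is a tree. Hence $\omega\times\beta$ restricts to zero in $H^4_\Pi(\Sigma;H_1(Y))$. As $\can_G^4=0$, Lemma \ref{lem:detect} gives $\omega\times\beta=0$, and so $\omega=0$.

\smallskip
By Step 1, the class of $0\to\partial C_1(Y)\to C_0(Y)\to\Z\to0$ lifts to a class $c\in H^1(G;C_1(Y))$. That is, there are an extension of $G$-modules
\[0\to C_1(Y)\to D\to\Z\to0\]
with class $c$, and a homomorphism of $G$-modules $\partial\colon D\to C_0(Y)$ that extends the boundary map and commutes with the maps to $\Z$. Let $D_1\subset D$ be the preimage of $1$.

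\smallskip
\emph{Step 2: an element $x\neq1$ that lies in two planes fixes a point of $D_1$.} We must show that $c$ restricts to zero in $H^1(\langle x\rangle;C_1(Y))$. This group is free abelian on the $\langle x\rangle$-orbits of edges, and the restriction of $c$ is invariant under $C_G(x)$. If it were non-zero, a finite-index subgroup of $C_G(x)$ would preserve the $\langle x\rangle$-orbit of some edge $e$, and so would lie in $\langle x\rangle\cdot(G_e\cap C_G(x))$. This group is virtually abelian by Lemma \ref{lem:planes}(1). But $C_G(x)$ contains two planes.

\smallskip
\emph{Step 3: for each plane $P$ of $Y$ there is a point $d_P\in D_1$ with finite $P$-orbit and with $\partial d_P=P$.} Since $P$ has two shared slopes, Step 2 gives independent elements $x,y\in P$ that fix points $d,d'\in D_1$ respectively. As $x$ and $y$ commute, the chain $m=d-d'$ satisfies $(x-1)(y-1)m=0$.

Write $m=m_1+m_2+m_3$. Here $m_1$ is supported on the edges with finite $\langle x\rangle$-orbit, $m_2$ on the other edges with finite $\langle y\rangle$-orbit, and $m_3$ on the remaining edges. These three sets of edges are $P$-invariant. Both $x-1$ and $y-1$ are injective on chains supported on the third, so $m_3=0$. Thus $d-m_1=d'+m_2$ is fixed by positive powers of both $x$ and $y$, and has finite $P$-orbit.

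By Lemma \ref{lem:planes}(1) and (2), the only vertices with finite $P$-orbit are $P$ and its slopes. So $\partial(d-m_1)$ is a chain of augmentation $1$ on the star of $P$. This star is fixed pointwise by $P$, and adding a suitable $1$-chain on it to $d-m_1$ gives $d_P$.

\smallskip
\emph{Step 4: $Y$ is a tree.} Let $P\neq P'$ be planes of $Y$ with a common slope $L$. The chain $d_{P'}-d_P$ is fixed by a member of $L$. By Lemma \ref{lem:planes}(1), it is supported on the union of the stars of the planes in which $L$ lies. That union is a tree, and the chain has boundary $P'-P$. It is therefore the path $P,L,P'$. Summing these identities around an embedded cycle of $Y$ would show that the cycle is the zero chain. So there is no such cycle.

\smallskip
As $G$ is finitely generated, it acts cocompactly on some subtree $Y'\subseteq Y$. Edge stabilisers are virtually $\Z^2$, so the stabiliser of a shared slope fixes no edge. Hence every shared slope of $Y$ belongs to $Y'$. Every plane of $Y$ lies between two shared slopes, and so also belongs to $Y'$.

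Let $L$ be a shared slope of $Y$. Its stabiliser is finitely generated, being a vertex group in a finite splitting of a finitely generated group over finitely generated subgroups. By cocompactness it has finitely many orbits of planes adjacent to $L$. This contradicts Lemma \ref{lem:planes}(3).
\end{proof}

\begin{theorem}\label{thm:centre}
Let $G$ be a finitely generated one-ended group of cohomological dimension $2$ that contains $\Z^2$. If $\can_G^4=0$, then $G$ has non-trivial centre.
\end{theorem}

\begin{proof}
Let $B$ be a plane with at most one shared slope. If the slope of a non-trivial element $b\in B$ is not shared, then $C_G(b)$ normalises $B$. So if $B$ has no shared slope, it is normal in $G$ by Proposition \ref{prop:generate}. In this case $G$ is torsion-free and virtually $\Z^2$. It is thus $\Z^2$ or the Klein bottle group, and has non-trivial centre.

Otherwise $B$ has a unique shared slope $L$, and $G$ is not virtually abelian. The normaliser of $B$ fixes $L$, as does the centraliser of any element of slope $L$. By Proposition \ref{prop:generate}, $G$ fixes $L$. Let $G$ act on a tree $T$ as in Theorem \ref{thm:BK}(3), so that $L$ is the slope of the elliptic elements. Define the modular homomorphism $\mu\colon G\to\Q^\times$ by $\mu(g)=i/j$, where $gw^jg^{-1}=w^i$ with $w\neq1$ elliptic. The centraliser of every non-trivial elliptic element lies in $\ker\mu$.

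Each plane $P$ acts by translations on a line $X_P\subseteq T$, with non-trivial kernel. Let $\widehat P$ be the group of all elements that act on $X_P$ by translations. It contains the centraliser of each hyperbolic element of $P$. Proposition \ref{prop:generate} therefore gives
\begin{equation}\label{eq:mu}
\mu(G)=\mu(\widehat P)\qquad\text{for every plane }P.
\end{equation}
The group $\widehat P$ normalises the pointwise stabiliser of $X_P$, which is infinite cyclic. Hence $\mu(G)\subseteq\{\pm1\}$. As $G$ is finitely generated, some $Z\in L$ is normal in $G$. After replacing $T$ by the fixed tree of $Z$, the group $G/Z$ acts properly and cocompactly on $T$.

Since $G$ is not virtually abelian, we can choose a hyperbolic element $x\in\ker\mu$, with axis $X$, and an element $y\in\ker\mu$ with $yX\neq X$. By properness, distinct translates of $X$ overlap in segments of bounded length. Write $\ell$ for translation length. For large $n$ the element $f=x^ny$ is hyperbolic, with $\ell(f)=n\ell(x)+O(1)$, and its axis shares with $X$ a segment of length at least $n\ell(x)-O(1)$. Let $P$ be the plane containing $\langle Z,f\rangle$.

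Suppose that some $r\in\widehat P$ has $0<\ell(r)\leqslant\ell(f)/2$. Then $X$ and $rX$ overlap in length at least $n\ell(x)/2-O(1)$, so $rX=X$ if $n$ is large. Thus $X$ is the axis of $r$, hence of $f$, and so $yX=X$, which is false. It follows that $\widehat P$ is generated by $f$ and elliptic elements. By \eqref{eq:mu}, $\mu$ is trivial, and so $Z$ is central.
\end{proof}


\section{Groups with centre}\label{sec:centre}
We now show that root-rigidity lowers the topological complexity, in any dimension, and that in dimension $2$ the converse holds.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $G$ be a torsion-free root-rigid group, let $Z$ be an infinite cyclic central subgroup, and let $\tau\colon G\to\Z$ be a homomorphism that is non-trivial on $Z$. Suppose that $G/Z$ acts with finite stabilisers on a contractible simplicial complex $X$ of dimension $d$. Then $\can_G^{2d+2}=0$.
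\end{proposition}

\begin{proof}
Subdivide $\R$ at the integers and let $(g,h)$ translate it by $\tau(g)-\tau(h)$. Then $G\times G$ acts on the contractible complex $W=X\times X\times\R$, which has dimension $2d+1$.

Let $C$ be the stabiliser of a cell of $W$. We claim that $\can_G$ restricts to zero on $C$. The stabiliser in $G$ of a simplex of $X$ is infinite cyclic, and $\tau$ is injective on it. Since $\tau(g)=\tau(h)$ for $(g,h)\in C$, the group $C$ is infinite cyclic, and it contains the diagonal copy $\widehat Z$ of $Z$. For a prime $p$, let $C_p$ be the preimage of the Sylow $p$-subgroup of $C/\widehat Z$, and let $(a,b)$ generate it. Then $a^q=b^q\in Z$ for some power $q$ of $p$, so $a$ and $b$ are conjugate. Thus $C_p$ fixes a point of $G$, and $\can_G$ restricts to zero on $C_p$. The indices $[C:C_p]$ have greatest common divisor $1$, so the claim follows by transfer.

For $0\leqslant i\leqslant2d+1$, let $U_i$ be the disjoint union of the open stars of the barycentres of the $i$-cells, in the barycentric subdivision of $W$. The Borel construction of $W$ is a classifying space for $G\times G$, and it is covered by the Borel constructions of the $2d+2$ sets $U_i$. Each of these is homotopy equivalent to a disjoint union of classifying spaces of cell stabilisers. So $\can_G$ vanishes on each of them, and $\can_G^{2d+2}=0$.
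\end{proof}

\begin{theorem}[Theorem \ref{D}]\label{thm:braid}
For all $n\geqslant2$ we have $\TC(\Br_n)=2n-3$.
\end{theorem}

\begin{proof}
As $\Br_2\cong\Z$, assume that $n\geqslant3$. Let $Z$ be the centre of $\Br_n$, which is generated by the full twist, and let $\tau$ be the exponent sum. We use three known facts.
\begin{itemize}
\item $\Br_n$ has a finite classifying space of dimension $n-1$ \cite{Bra}.
\item $\Br_n/Z$ acts with finite stabilisers on a contractible simplicial complex of dimension $n-2$, namely Bestvina's normal form complex for the dual Garside structure \cite{CMW}.
\item Two braids with equal $q$th powers, $q\geqslant1$, are conjugate \cite{GM}. In particular, $\Br_n$ is root-rigid.
\end{itemize}
Proposition \ref{prop:upper} gives $\can^{2n-2}=0$, and so $\TC(\Br_n)\leqslant2n-3$ by Theorem \ref{thm:CF}.

The lower bound is that of \cite{BRM,Bia}, which we recall. The full twists on the first $k$ strands, for $2\leqslant k\leqslant n$, generate a group $A\cong\Z^{n-1}$ that embeds in the abelianisation of the pure braid group. The commutator subgroup $B$ of the pure braid group is normal in $\Br_n$, and $\cd B=n-2$ by \cite{Bia}. Corollary \ref{cor:GLO} gives $\can^{2n-3}\neq0$.
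\end{proof}

\subsection{The lower bound}
For a prime $p$, write $K_p=\langle a,b\mid a^p=b^p\rangle$ and let $y=a^p$. Thus $K_2$ is the Klein bottle group, for which $\can^4\neq0$ by \cite{CV} and Theorem \ref{thm:CF}. For odd primes we use the following calculation.

\begin{lemma}\label{lem:inflate}
Let $\Gamma=(K_p\times K_p)/\langle(y,y)\rangle$. There is a $\Gamma$-module $M$ such that the inflation $H^4(\Gamma;M)\to H^4(K_p\times K_p;M)$ is non-zero.
\end{lemma}

\begin{proof}
Let $k=\mathbb F_p$. A finite-index subgroup of $\Gamma$ is the direct product of $\Z$ with two non-trivial free groups of finite rank. So $H^i(\Gamma;-)$ vanishes on free $k\Gamma$-modules for $i\neq3$. Choose an exact sequence
\[0\to M\to F_2\to F_1\to F_0\to k\to0\]
with each $F_i$ a free $k\Gamma$-module. Dimension shifting gives
\[H^2(\Gamma;M)\cong H^0(\Gamma;\ker(F_0\to k))=0,\qquad H^8(\Gamma;M)\cong H^5(\Gamma;k).\]
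The last group is non-zero, because the exponent sum of the first coordinate modulo $p$ retracts $\Gamma$ onto the subgroup $\langle(a,b)\rangle$ of order $p$.

Consider the Gysin sequence
\[H^{i-2}(\Gamma;M)\to H^i(\Gamma;M)\to H^i(K_p\times K_p;M).\]
The last term vanishes for $i=6,8$, so $H^4(\Gamma;M)$ surjects onto $H^8(\Gamma;M)$ and is non-zero. For $i=4$ the first term vanishes, so inflation is injective.
\end{proof}

\begin{theorem}\label{thm:roots}
Let $G$ be a finitely generated group of cohomological dimension $2$ with non-trivial centre. Then $G$ has a finite $2$-dimensional classifying space, and $\can_G^4=0$ if and only if $G$ is root-rigid.
\end{theorem}

\begin{proof}
This is clear for $\Z^2$, so let $G$ be non-abelian. By Theorem \ref{thm:BK}, its centre $Z$ is infinite cyclic and $G/Z$ is virtually free. Thus $G/Z$ acts cocompactly with finite stabilisers on a tree $T$. The stabilisers in $G$ are infinite cyclic, so a finite graph of circles is a classifying space for $G$. As $H^2(G/Z;\Q)=0$ and $G$ is finitely generated, there is a homomorphism $\tau\colon G\to\Z$ that is non-trivial on $Z$. It is injective on every vertex stabiliser. If $G$ is root-rigid, then $\can_G^4=0$ by Proposition \ref{prop:upper}.

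Suppose that $G$ is not root-rigid. Choose non-conjugate elements $a,b$ with $a^q=b^q\in Z$, where $q$ is a power of a prime $p$ and is as small as possible. Then $a^p$ and $b^p$ are conjugate, so after conjugating $b$ we may assume that $a^p=b^p=:y$. Both $a$ and $b$ are elliptic, and $\tau(a)=\tau(b)\neq0$. Moreover,
\begin{equation}\label{eq:nonconj}
a^j\text{ and }b^j\text{ are not conjugate in }G\text{ when }p\nmid j.
\end{equation}
Indeed, a conjugating element would also take the central element $a^q$ to $b^q$, and hence $a$ to $b$.

The fixed trees of $a$ and $b$ are disjoint, as $\tau$ is injective on vertex stabilisers. Let $[o_a,o_b]$ be the bridge between them, and let $\lambda$ be its length. The element $y$ fixes the bridge, whereas for $p\nmid j$ neither $a^j$ nor $b^j$ fixes an edge of it. By ping-pong, $K=\langle a,b\rangle$ is isomorphic to $K_p$, and $T_K=K\cdot[o_a,o_b]$ is a subdivision of its $p$-regular Bass--Serre tree.

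\smallskip
\emph{Case 1: $p=2$.} Here $T_K$ is a line. Let $N$ be its stabiliser in $G$. The pointwise stabiliser is infinite cyclic, the quotient is infinite dihedral, and vertex stabilisers are cyclic. So $N=\langle a_1,b_1\mid a_1^2=b_1^2\rangle$, and every elliptic element of $N$ is conjugate in $N$ to a power of $a_1$ or $b_1$. By considering $\tau$, the non-conjugate elements $a,b$ are conjugate to $a_1^m,b_1^m$ in some order, for some $m$. By \eqref{eq:nonconj}, $a_1^j$ and $b_1^j$ are not conjugate in $G$ for odd $j$. Using $\tau$ again, elliptic elements of $N$ that are conjugate in $G$ are conjugate in $N$.

The stabiliser in $N\times N$ of a point $x\in G$ consists of the pairs $(xhx^{-1},h)$ with $h\in N\cap x^{-1}Nx$. If this intersection contains a hyperbolic element, then $x$ preserves $T_K$ and so $x\in N$. Otherwise the intersection is an elliptic cyclic group. In both cases the stabiliser of $x$ fixes a point of $N$. As $\can_N^4\neq0$, \eqref{eq:compare} gives $\can_G^4\neq0$.

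\smallskip
\emph{Case 2: $p$ is odd.} The subgroup $A=\langle a,bab^{-1}\rangle$ is isomorphic to $K_p$. Its minimal subtree $T_A$ is a $p$-regular tree with edges subdivided to length $2\lambda$. The oriented segments of length $n$ in $T_A$ therefore meet $O((p-1)^{n/2\lambda})$ orbits of $G$. On the other hand, $T_K$ contains at least $(p-1)^{n/\lambda}$ segments of length $n$ starting at $o_a$, and each $G$-orbit contains at most $[G_{o_a}:Z]$ of these. As $p-1\geqslant2$, some segment $\sigma\subset T_K$ has no $G$-translate in $T_A$.

Extend $\sigma$ to a segment of $T_K$ with endpoints in $K\cdot o_b$, and let $B\cong K_p$ be generated by the two corresponding conjugates of $b$. The axis of each hyperbolic element of $B$ contains a translate of $\sigma$, so no such element is conjugate into $A$. If elliptic elements $g\in A$ and $h\in B$ are conjugate in $G$, then they are conjugate in $K$ to $a^j$ and $b^j$ respectively, with the same $j$ because $\tau(g)=\tau(h)$. By \eqref{eq:nonconj} we have $p\mid j$, and so $g=h\in\langle y\rangle$.

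Thus every stabiliser for the action of $A\times B$ on $G$ lies in $\langle(y,y)\rangle$. So there is an equivariant map from $G$ to $\Gamma=(A\times B)/\langle(y,y)\rangle$, on which $A\times B$ acts by left translation. Every class inflated from $\Gamma$ is represented by an equivariant cocycle on $E\Gamma$. Lemmas \ref{lem:inflate} and \ref{lem:detect} give $v_\Gamma^4\neq0$, and \eqref{eq:compare} gives $\can_G^4\neq0$.
\end{proof}


\section{The classification}\label{sec:classification}
It remains to account for free products. The argument below is a simple instance of the free product formula of Dranishnikov and Sadykov \cite{DS}.

\begin{theorem}[Theorem \ref{A}]\label{thm:main}
Let $G$ be a finitely presented group of cohomological dimension $2$.
\begin{enumerate}
\item If $G\cong\Z^2$ then $\TC(G)=2$.
\item If $G\not\cong\Z^2$ and $G=H*F$, where $H$ is root-rigid with non-trivial centre and $F$ is a possibly trivial free group, then $\TC(G)=3$.
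\item In all other cases $\TC(G)=4$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $2\leqslant\TC(G)\leqslant4$, and by Theorem \ref{thm:two} the value $2$ occurs only for $\Z^2$. So we must show that $\TC(G)\leqslant3$ if and only if $G=H*F$ with $H$ and $F$ as in (2).

Suppose that $\TC(G)\leqslant3$, so that $\can_G^4=0$. By the theorems of Grushko and Stallings, $G=H_1*\dots*H_k*F$, where $k\geqslant1$, the group $F$ is free, and each $H_i$ is finitely presented and one-ended. Each $H_i$ is of type $\mathrm{FP}$ and has $H^j(H_i;\Q H_i)=0$ for $j\leqslant1$. Hence its homological dimension is $2$, over both $\Z$ and $\Q$. If $k\geqslant2$ then $\cd(H_1\times H_2)=4$, contradicting Corollary \ref{cor:GLO}.

So $G=H*F$ with $H$ one-ended. The retraction $G\to H$ is $H\times H$-equivariant, so $\can_H^4=0$ by \eqref{eq:compare}. By Lemma \ref{lem:GKL} and Proposition \ref{prop:CT}, $H$ contains $\Z^2$. It has non-trivial centre by Theorem \ref{thm:centre}, and is root-rigid by Theorem \ref{thm:roots}.

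Conversely, let $G=H*F$ with $H$ and $F$ as in (2). Then $H$ is finitely generated and $\cd H=2$. By Theorem \ref{thm:roots}, it has a finite $2$-dimensional classifying space $X_H$, and $\can_H^4=0$. The wedge $X$ of $X_H$ with a finite graph is a classifying space for $G$. All $4$-cells of $X\times X$ lie in $X_H\times X_H$, so restriction from $G\times G$ to $H\times H$ is injective on $H^4$. The restriction of $\can_G$ is the image of $\can_H$ under the inclusion $I_H\subseteq I_G$. Hence $\can_G^4=0$, and $\TC(G)\leqslant3$ by Theorem \ref{thm:CF}.
\end{proof}

\p{Examples}
For non-zero integers $m,n$, write $\BS(m,n)=\langle a,t\mid t^{-1}a^mt=a^n\rangle$.

\begin{corollary}[Corollary \ref{B}]\label{cor:examples}
The group $\BS(m,n)$ has topological complexity $2$ if $m=n=\pm1$, $3$ if $m=n\neq\pm1$, and $4$ if $m\neq n$. The group of a non-trivial knot has topological complexity $3$ if the knot is a torus knot, and $4$ otherwise.
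\end{corollary}

\begin{proof}
All these groups are finitely presented and one-ended, and have dimension $2$. If $m\neq n$, then $\BS(m,n)$ either has trivial centre or is the Klein bottle group, which is not root-rigid. If $m=n\neq\pm1$, then every root of a central element is conjugate to a power of $a$, and that power is determined by the abelianisation. So the group is root-rigid.

A non-trivial knot has a group with non-trivial centre if and only if it is a torus knot \cite{BZ}. The group is then $\langle a,b\mid a^r=b^s\rangle$ with $r,s$ coprime. Every root of a central element is conjugate to some $a^i$ or $b^j$. If $a^i$ and $b^j$ have the same image in the infinite cyclic abelianisation, then $is=jr$, so they are equal and central. Hence the group is root-rigid.
\end{proof}

\begin{example}
The restriction to prime powers in the definition of root-rigidity matters. Let
\[G=\langle a,b,t\mid a^2=b^2,\ t^{-1}a^3t=b^3\rangle.\]
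Its centre is generated by $a^6$, which has the non-conjugate sixth roots $a$ and $b$. However, an element with a central $q$th power, for $q$ a prime power, is conjugate to $a^i$ or $b^i$ with $i$ divisible by $2$ or by $3$. For such $i$ these two elements are conjugate, and $i$ is detected by the exponent sum in $a$ and $b$. So $G$ is root-rigid and $\TC(G)=3$, although its subgroup $\langle a,b\rangle$ has topological complexity $4$.
\end{example}

\end{document}
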